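# The exact minimax risk of spectral estimation from irregularly spaced data

Claude

*Autonomous unpublished manuscript*

**Abstract**

Poisson sampling of a stationary random field avoids aliasing, but it adds a constant ridge to the spectrum seen by the periodogram. We determine how much of this ridge is unavoidable. For Gaussian fields on $\mathbb R^d$ we obtain the exact asymptotic minimax risk for estimating the spectral density $f$ over a Sobolev class. It is Pinsker's expression with $f$ replaced by an effective spectrum $F$. At every frequency $F$ lies strictly below the level attained by the periodogram, and the ratio $f/F$ integrates to the Nyquist bandwidth. The bound is attained by locally weighted Fourier quadratic forms in which the pairs near the diagonal are treated separately. These forms also give an asymptotically pivotal statistic.

*Keywords and phrases:* Alias-free sampling, irregularly spaced locations, Pinsker's constant, quadratic forms, spectral density function, stationary random fields.

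## 1 Introduction

Stationary processes in astronomy, fluid mechanics and the geosciences are often recorded at scattered locations. Shapiro and Silverman (1960) showed that this can be an advantage, since Poisson locations identify the spectral density at every frequency. Masry (1978) gave a consistent estimator. Its variance is that of a fully observed process whose spectral density has been raised from $f(\omega)$ to
$$f(\omega)+c(0)/\rho, \tag{1.1}$$
where $c$ is the covariance and $\rho$ is the sampling intensity. The second term, the ridge, does not decay with frequency, so it eventually swamps the first. Similar terms occur for other designs (Lii and Masry, 1994) and for spatial data (Matsuda and Yajima, 2009).

There have been many attempts to lower the ridge. Nobach, Müller and Tropea (1998) interpolate the data and correct for the interpolation, and Geoga and Beckman (2025) use quadrature weights. What has been missing is a benchmark that applies to all estimators.

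For regularly spaced series the benchmark is classical. The exact minimax constant was found by Efroimovich and Pinsker (1981); see also Golubev (1993) and Golubev, Nussbaum and Zhou (2010). Efromovich (2014) studies efficient estimation for a lattice series with missing values. Recent likelihood work treats parametric spectra (Simas and Wallin, 2026; Walbert et al., 2026). To our knowledge the exact risk under Poisson sampling has remained unknown since Masry's paper, even for $d=1$. In this paper we find it.

Our starting point is Subba Rao (2014). She writes an integrated periodogram of randomly located data as a sum over pairs of locations. The ridge comes from the diagonal of this sum and disappears from the expectation when the diagonal is deleted. The higher cumulants are controlled by counting the free variables in indecomposable partitions. Her results describe the sampling distribution of these forms and do not address optimality among all estimators.

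We apply this idea to the transform
$$J_W(\omega)=\lambda^{-d/2}\sum_s W_s\,Z(s)\,e^{is'\omega},$$
where the weight $W_s$ depends on the locations near $s$. The ridge now comes from a band around the diagonal, and it can still be removed exactly. Its height, however, depends on $W$ and can be minimized. Let $F(\omega)$ be the infimum of the limiting variance of $J_W(\omega)$ over suitably normalised weights. We show that the minimax risk on a band $B$ is asymptotic to an explicit constant times
$$\Big(\lambda^{-d}\int_B F(\omega)^2d\omega\Big)^{2\beta/(2\beta+d)},$$
where $\beta$ is the smoothness. The lower bound holds for every estimator. We also show that
$$f\le F<f+\frac{c(0)}\rho,\qquad \frac1{(2\pi)^d}\int_{\mathbb R^d}\frac{f(\omega)}{F(\omega)}\,d\omega=\rho .$$
Thus the periodogram is never efficient, and an example shows that its efficiency can be arbitrarily small.

Section 2 contains the assumptions, the properties of $F$ and some examples. The minimax theorem is stated in Section 3. In Section 4 we give the sampling properties of the weighted estimator and a matching bound on the Fisher information. In Section 5 we studentize the estimator and choose the weights from the data. The longer proofs are in the Appendix.

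## 2 Assumptions and Examples

### 2.1 Assumptions and notation

Let $\mathcal C$ be the set of continuous real covariance functions on $\mathbb R^d$ for which
$$\|c\|_*=\int\sup_{|v|\le1}|c(u+v)|\,du<\infty .$$
With this norm $\mathcal C$ is a separable metric space. The norm dominates both $\sup|c|$ and $\int|c|$ up to constants. We write $f(\omega)=\int c(u)e^{-iu'\omega}du$.

**Assumption 2.1 (Random field).**

(i) $\{Z(s);s\in\mathbb R^d\}$ is a zero mean stationary Gaussian field with covariance $c\in\mathcal C$.

(ii) $f(\omega)\ge a(1+|\omega|)^{-p}$ for some $a,p>0$.

**Assumption 2.2 (Poisson sampling).** $\mathcal S$ is a Poisson process of known intensity $\rho$, independent of $Z$. We observe $(s,Z(s))$ for $s\in\mathcal S\cap D$, where $D=[-\lambda/2,\lambda/2]^d$ and $\lambda\to\infty$.

**Assumption 2.3 (Band and smoothness).** $B=-B$ is a nonempty bounded open subset of $\mathbb R^d$, $\beta>d/2$ and $Q>0$.

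Put $V=\lambda^d$ and $e_x(\omega)=e^{ix'\omega}$. Let $\mathbb H$ be the complex Hilbert space with inner product $\langle a,b\rangle=(2\pi)^{-d}\int a\bar b$ and norm $\|\cdot\|$, and let $\|a\|_B=\|a1_B\|$. The covariance matrix of the observations given $\mathcal S$ is $\Sigma$, and $\mathbf e=(e^{is'\omega})_{s\in\mathcal S\cap D}$. Uniform statements refer to the classes
$$\mathcal G_M=\Big\{c\in\mathcal C:\ \|c\|_*\le M,\ \int|u|^{2\beta}c(u)^2du\le M\Big\}.$$
Since $\beta>d/2$, the Cauchy–Schwarz inequality shows that $\int_{|u|>r}|c|\to0$ as $r\to\infty$, uniformly on $\mathcal G_M$.

We use Mecke's formula (Last and Penrose, 2017),
$$\mathrm E\sum_{s\in\mathcal S}h(s,\mathcal S-s)=\rho\int \mathrm E\,h(x,\mathcal S\cup\{0\})\,dx,$$
and its two-point version. The symbol $\mathrm E^0$ indicates that a point has been added at the origin.

### 2.2 Properties of weighted Fourier transforms

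A *local weight* of range $R$ is a bounded measurable complex function $W$ of a point configuration which depends only on the points within distance $R$ of the origin. We set $W_s=W((\mathcal S\setminus\{s\})-s)$ and call $W$ *normalised* if $\rho\,\mathrm EW(\mathcal S)=1$. Define
$$\xi_W=\sum_{s\in\mathcal S}W_sZ(s)\delta_s,\qquad J_W(\omega)=V^{-1/2}\int_De^{ix'\omega}\xi_W(dx).$$

**Lemma 2.1.** *Suppose Assumptions 2.1(i) and 2.2 hold. The reduced covariance measure of $\xi_W$ is*
$$C_W(du)=\rho\,c(0)\,\mathrm E|W|^2\,\delta_0(du)+\gamma_W(u)c(u)\,du ,$$
*where $\gamma_W$ is bounded, does not depend on $c$, and equals $|\rho\mathrm EW|^2$ for $|u|>2R$. Moreover,*
$$\mathrm{var}\,J_W(\omega)\to F_W(\omega):=\int e^{iu'\omega}C_W(du)=\rho\,\mathrm E^0\Big[\overline{W_0}\sum_sW_s\,c(s)e^{is'\omega}\Big]. \tag{2.1}$$

**PROOF** Mecke's formula gives the expression for $C_W$, with $\gamma_W(u)=\rho^2\mathrm E[W_u\overline{W_0}]$ evaluated after adding points at $0$ and $u$. If $|u|>2R$, the two weights depend on disjoint balls and are independent. Finally,
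$$\mathrm{var}\,J_W(\omega)=\int\prod_j(1-|u_j|/\lambda)_+\,e^{iu'\omega}C_W(du),$$
and dominated convergence gives (2.1). □

The function $F_W$ is continuous in $\omega$. Uniformly in $\omega$, it is Lipschitz in $c$ for the norm $\|\cdot\|_*$. We define the *effective spectrum* by
$$F(\omega)=\inf\{F_W(\omega):W\text{ is a normalised local weight}\}. \tag{2.2}$$
It is upper semicontinuous. It is also even, as one sees by conjugating $W$.

**Theorem 2.1.** *Suppose Assumptions 2.1 and 2.2 hold. Then*

(i) $f(\omega)\le F(\omega)<f(\omega)+c(0)/\rho$ *for every* $\omega$;

(ii) $f\cdot V^{-1}\mathrm E[\mathbf e^*\Sigma^{-1}\mathbf e]\to f/F$ *in* $L^1(\mathbb R^d)$;

(iii) $(2\pi)^{-d}\int f/F=\rho$.

**PROOF** See Appendix A.2. □

Part (ii) identifies $F$ as a limiting form of the spectrum of Capon (1969). Part (iii) is a conservation law. A regular grid of intensity $\rho$ has a Nyquist band of volume $(2\pi)^d\rho$. Poisson sampling has exactly the same total bandwidth, spread over all frequencies with density $f/F\le1$.

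### 2.3 Examples of weights and effective spectra

**Example 2.1 (Equal weights).** If $W=1/\rho$, then $J_W$ is the usual transform and $F_W$ is (1.1).

**Example 2.2 (Kriging weights).** Let $\sum_sk(x,s)Z(s)$ be the kriging predictor of $Z(x)$ from nearby observations, and take $W_s$ proportional to $\int k(x,s)e^{i(x-s)'\omega}dx$. We show in Appendix A.2 that truncated versions of these weights approach the infimum in (2.2) for almost every $\omega$.

**Example 2.3 (Exponential covariance).** Let $d=1$ and $c(u)=e^{-|u|}$. By the Markov property, $\mathbf e^*\Sigma^{-1}\mathbf e$ equals one plus the sum of $(\cosh x-\cos\omega x)/\sinh x$ over the gaps $x$ between consecutive locations. Theorem 2.1(ii) therefore gives, for almost every $\omega$,
$$\frac1{F(\omega)}=\rho^2\int_0^\infty\frac{\cosh x-\cos\omega x}{\sinh x}\,e^{-\rho x}dx .$$
The right side is asymptotic to $\rho^2\log|\omega|$ as $|\omega|\to\infty$. Hence the unavoidable noise level tends to zero, whereas (1.1) tends to $1/\rho$. If instead $\omega=\rho y$ and $\rho\to\infty$, the right side is asymptotic to $\frac12\rho^2\log(1+y^2)$.

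## 3 A summary of the minimax properties

For a centre $f_0$ with covariance $c_0$, define
$$\mathcal F_\varepsilon(f_0)=\Big\{f:\ c\in\mathcal C,\ \|c-c_0\|_*\le\varepsilon,\ \int|u|^{2\beta}\{c(u)-c_0(u)\}^2du\le Q\Big\}.$$
Let $v_d$ be the volume of the unit ball, and put
$$r_\lambda=V^{-2\beta/(2\beta+d)},\qquad \kappa=\int(1-|x|^\beta)_+^2dx=\frac{2\beta^2v_d}{(\beta+d)(2\beta+d)}.$$
Pinsker's (1980) constant for the noise level $\Gamma$ is
$$\mathcal P(\Gamma)=\min_{t>0}\{Qt^{-2\beta}+\kappa\Gamma t^d\}=\frac{2\beta+d}{2\beta}\Big(\frac{2\beta Q}d\Big)^{d/(2\beta+d)}(\kappa\Gamma)^{2\beta/(2\beta+d)} .$$

**Theorem 3.1.** *Suppose Assumptions 2.2 and 2.3 hold. Let $f_0$ satisfy Assumption 2.1 and $\int|u|^{2\beta}c_0^2<\infty$, and let $F_0$ be its effective spectrum.*

(i) *For every $\varepsilon>0$,*
$$\liminf_{\lambda\to\infty}\ r_\lambda^{-1}\inf_{\tilde f}\sup_{f\in\mathcal F_\varepsilon(f_0)}\mathrm E_f\|\tilde f-f\|_B^2\ \ge\ \mathcal P(\|F_0\|_B^2),$$
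*where the infimum is over all estimators.*

(ii) *There is an estimator $\widehat f$, depending only on $\rho,\beta,Q$ and $B$, such that for every such $f_0$,*
$$\lim_{\varepsilon\downarrow0}\ \limsup_{\lambda\to\infty}\ r_\lambda^{-1}\sup_{f\in\mathcal F_\varepsilon(f_0)}\mathrm E_f\|\widehat f-f\|_B^2\ =\ \mathcal P(\|F_0\|_B^2).$$

**PROOF** See Appendix A.4 for (i) and Section 5 for (ii). □

Every Matérn spectral density is an admissible centre, for every $\beta>d/2$.

**Remark 3.1 (The price of going beyond the Nyquist band).** Hölder's inequality and Theorem 2.1(iii) give
$$\|F\|_B^2\ge\rho^{-2}\Big((2\pi)^{-d}\int_Bf^{2/3}\Big)^3 .$$
Suppose $f$ is constant on a band whose volume is $m>1$ times the Nyquist volume. Then $\|F\|_B^2\ge m^2\|f\|_B^2$, and no estimator avoids this inflation.

**Remark 3.2 (Scope).** We assume that $\rho$, $\beta$ and $Q$ are known. We do not treat measurement error, other designs, or lower bounds for non-Gaussian fields.

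## 4 Sampling properties of $\widehat f_W(\omega)$

### 4.1 The expectation and variance

Let $W$ be normalised with range $R$. Put $D'=[-\lambda/2+R,\lambda/2-R]^d$, so that $W_s$ is observable for $s\in D'$, and let $a(u)$ be the volume of $D'\cap(D'+u)$.

Let $L=\log\lambda$ and choose $U$ with $L=o(U)$ and $U=o(\lambda)$. Let $w_\lambda$ be a real even lag window with $|w_\lambda|\le1$, vanishing for $|u|>U$, such that $w_\lambda(U\,\cdot)\to w$ in $L^2$. Define
$$\widehat f_W(\omega)=\sum_{\substack{s,t\in\mathcal S\cap D'\\ s\ne t}}\frac{w_\lambda(s-t)}{a(s-t)}\,A_{st}\,Z(s)Z(t)\,e^{i(s-t)'\omega},\qquad A_{st}=\begin{cases}\rho^{-2}&|s-t|\le L,\\ W_s\overline{W_t}&|s-t|>L.\end{cases}$$
For $W=1/\rho$ this is, up to edge correction, Masry's estimator and the bias corrected form of Subba Rao (2014). For general $W$, the weighted pairs near the diagonal carry the ridge, so they are replaced by unweighted pairs. The discarded terms are used to estimate the noise level:
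$$\widehat F_W(\omega)=\sum_{s,t\in\mathcal S\cap D'}\frac{1\{|s-t|\le L\}}{a(s-t)}\,W_s\overline{W_t}\,Z(s)Z(t)\,e^{i(s-t)'\omega}.$$
Both statistics are real.

**Theorem 4.1.** *Suppose Assumptions 2.1(i) and 2.2 hold and $\beta>d/2$. For large $\lambda$, and uniformly over $c\in\mathcal G_M$:*

(i) $\mathrm E\widehat f_W(\omega)=\int w_\lambda(u)c(u)e^{iu'\omega}du$;

(ii) $VU^{-d}\,\mathrm{var}\,\widehat f_W(\omega)=F_W(\omega)^2\int w^2+o(1)$, *uniformly on $|\omega|\ge\delta$ for each $\delta>0$*;

(iii) $\sup_\omega\mathrm E|\widehat f_W(\omega)-\mathrm E\widehat f_W(\omega)|^4=O(U^{2d}/V^2)$;

(iv) $\sup_\omega\mathrm E|\widehat F_W(\omega)-F_W(\omega)|^2\to0$.

**PROOF** See Appendix A.1. □

The expectation does not depend on $W$. Weights computed from a wrong working covariance therefore affect only the variance. By Theorem 2.1(i), at every $\omega\neq0$ and for every window with $w\neq 0$, some weight has the same bias as equal weighting and a strictly smaller limiting variance.

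### 4.2 The Fisher information

For a bounded function $g$ of compact support, let $\Sigma_g$ have entries $(2\pi)^{-d}\int g(\omega)e^{i(s-t)'\omega}d\omega$, and put
$$\mathcal I(g)=\tfrac12\|\Sigma^{-1/2}\Sigma_g\Sigma^{-1/2}\|_{HS}^2 .$$
For real even $g$, this is the Fisher information, given $\mathcal S$, in the family $f+\theta g$ at $\theta=0$. The minimax risk is governed by perturbations of $c$ at long lags. The next result shows that such perturbations see the noise level $F$.

**Theorem 4.2.** *Suppose Assumptions 2.1 and 2.2 hold, and let $g_+,g_-$ be bounded with compact support. As $\lambda\to\infty$ and $|u|\to\infty$, at any relative rate,*
$$\limsup\ V^{-1}\,\mathrm E\,\mathcal I(e_ug_++e_{-u}g_-)\le\tfrac12\big(\|g_+/F\|^2+\|g_-/F\|^2\big).$$

**PROOF** See Appendix A.3. □

## 5 A studentized statistic and the choice of weights

**Corollary 5.1.** *Under the conditions of Theorem 4.1, if $\omega\ne0$, $F_W(\omega)>0$ and $w\neq0$, then*
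$$\Big(\frac{V}{U^d\int w^2}\Big)^{1/2}\,\frac{\widehat f_W(\omega)-\mathrm E\widehat f_W(\omega)}{\widehat F_W(\omega)}\ \stackrel{\mathcal D}{\to}\ \mathcal N(0,1).$$

**PROOF** Write $\widehat f_W=T_1+T_2$ as in Appendix A.1. After centring and scaling, $T_1$ is negligible, and by Lemma A.1 the cumulants of $T_2$ of order three or more tend to zero. Now apply Theorem 4.1(ii) and (iv). □

The same studentizer can be used to select the weights. A *scheme* $\mathcal W$ consists of a number $t>0$ and a Borel map $\omega\mapsto W(\omega)$ from $B$ into a finite set of normalised weights. Its estimator $\widehat f_{\mathcal W}(\omega)=\widehat f_{W(\omega)}(\omega)$ uses
$$U=tV^{1/(2\beta+d)},\qquad w_\lambda(u)=1\{|u|\le L\}+1\{|u|>L\}\,(1-|u/U|^\beta)_+ .$$
Define
$$H_{\mathcal W}(f)=Qt^{-2\beta}+\kappa t^d\,\|F_{W(\cdot)}(\cdot)\|_B^2 ,$$
and let $\widehat H_{\mathcal W}$ be the same expression with $\widehat F$ in place of $F$.

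**PROOF of Theorem 3.1(ii)** We first treat one scheme. By Parseval's identity, the integrated squared bias is at most $U^{-2\beta}\int_{|u|>L}|u|^{2\beta}c^2$. Put
$$m_\lambda(f)=\max\Big\{1,\ Q^{-1}\int_{|u|>L}|u|^{2\beta}c^2\Big\},\qquad \ell_{\mathcal W}=r_\lambda^{-1}\|\widehat f_{\mathcal W}-f\|_B^2 .$$
Theorem 4.1 gives, uniformly on each $\mathcal G_M$,
$$\mathrm E\ell_{\mathcal W}\le m_\lambda(f)H_{\mathcal W}(f)+o(1),\qquad \mathrm E\ell_{\mathcal W}^2=O(1),\qquad \widehat H_{\mathcal W}-H_{\mathcal W}(f)\stackrel{\mathcal P}{\to}0. \tag{5.1}$$

Next we reduce to countably many schemes. On a separable metric space, the infimum of a family of continuous functions equals the infimum of a countable subfamily. To see this, take a countable subcover of the open set $\{\inf<r\}$ for each rational $r$.

Apply this to (2.2), and include the weight $1/\rho$ in the subfamily. Using at each $\omega$ the best of the first $n$ weights, dominated convergence gives
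$$\inf_{\mathcal W}H_{\mathcal W}(f)=\mathcal P(\|F\|_B^2).$$
Each $H_{\mathcal W}$ is continuous on $\mathcal C$. A second application therefore gives one list $\mathcal W_1,\mathcal W_2,\dots$ with $\inf_jH_j(f)=\mathcal P(\|F\|_B^2)$ for all $c\in\mathcal C$.

We combine the first $J$ schemes with exponential weights, in the manner of Leung and Barron (2006). Let
$$\widehat f^{(J)}=\sum_{j\le J}\widehat p_j\widehat f_{\mathcal W_j},\qquad \widehat p_j\propto\exp(-J^2\widehat H_j),\qquad \sum_{j\le J}\widehat p_j=1,$$
and define $p_j$ in the same way from $H_j(f)$. Then
$$\sum_jp_jH_j\le\min_{j\le J}H_j+J^{-2}\log J .$$
By convexity and the Cauchy–Schwarz inequality,
$$r_\lambda^{-1}\mathrm E\|\widehat f^{(J)}-f\|_B^2\le\sum_{j\le J}p_j\mathrm E\ell_j+\sum_{j\le J}\{\mathrm E(\widehat p_j-p_j)^2\,\mathrm E\ell_j^2\}^{1/2}.$$
The weights are bounded Lipschitz functions of $(\widehat H_j)$, so by (5.1) the last sum tends to zero uniformly on $\mathcal G_J$. Hence there are $\lambda_J\uparrow\infty$ such that, for $\lambda\ge\lambda_J$ and $c\in\mathcal G_J$,
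$$r_\lambda^{-1}\mathrm E\|\widehat f^{(J)}-f\|_B^2\le m_\lambda(f)\Big\{\min_{j\le J}H_j(f)+J^{-1}\Big\}+J^{-1}.$$

Set $\widehat f=\widehat f^{(J)}$ for $\lambda_J\le\lambda<\lambda_{J+1}$. The class $\mathcal F_\varepsilon(f_0)$ lies in some $\mathcal G_M$. By the triangle inequality, $m_\lambda\to1$ uniformly on it. For every $j$, the upper limit in the theorem is therefore at most $\sup_{\mathcal F_\varepsilon(f_0)}H_j$, which tends to $H_j(f_0)$ as $\varepsilon\downarrow0$. Taking the infimum over $j$ gives the upper bound. Equality follows from part (i). □

The list of schemes comes from a covering argument, so $\widehat f$ establishes attainability and is not intended as a practical recipe. Example 2.2 gives explicit weights for any working covariance.

## A Appendix

### A.1 Cumulant bounds and the proof of Theorem 4.1

Write $\xi=\xi_W$.

**Lemma A.1.** *Let $U\ge1$, and let*
$$T=\int_{D'}\int_{D'}g(x-y)\,\xi(dx)\bar\xi(dy)$$
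*be real, where $|g(u)|\le CV^{-1}1\{|u|\le U\}$. Then $\mathrm{cum}_k(T)=O\{(U^d/V)^{k-1}\}$ for each $k$, uniformly over such $g$ and over $\|c\|_*\le M$.*

**PROOF** We first show that every reduced joint cumulant measure of $\xi$ and $\bar\xi$ has bounded total variation. Those of odd order vanish, because $Z$ and $-Z$ have the same law.

Write $\xi(dx)=Z(x)\eta(dx)$, where $\eta=\sum_sW_s\delta_s$ is independent of $Z$. We use the product formula of Leonov and Shiryaev (1959). It expresses a cumulant measure of even order $n$ as a finite sum of terms
$$\prod_{\{i,j\}\in\mathfrak p}c(x_i-x_j)\prod_{b\in\mathfrak b}K_b(dx_b).$$
Here $\mathfrak p$ is a pairing and $\mathfrak b$ is a partition, and together they connect $\{1,\dots,n\}$. Each $K_b$ is a joint cumulant measure of $\eta$ and $\bar\eta$.

The measure $K_b$ is translation invariant. It has locally finite variation, because $W$ is bounded and Poisson counts have all moments. By independence, it vanishes on configurations of diameter greater than $2Rn$. Thus $|K_b|$ is Lebesgue measure in one anchor variable times a finite, compactly supported measure in the relative positions.

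Choose pairs of $\mathfrak p$ which form a spanning tree on the blocks. Bound the corresponding factors by $\sup_{|v|\le4Rn}|c(\cdot+v)|$, evaluated at the difference of the anchors. Bound the other factors by $\sup|c|$. Integrating out the anchors from the leaves of the tree shows that the reduced variation is $O(\|c\|_*^{n/2})$.

Now expand $\mathrm{cum}_k(T)$ over the indecomposable partitions of the $k\times2$ table. Only blocks of even size contribute, so there are at most $k$ blocks. Fix the relative positions within the blocks; these have bounded total mass. One anchor ranges over $D'$. By indecomposability and the support of $g$, each further anchor is successively confined to a ball of radius $U$. Each term is therefore $O(V^{-k}\cdot V\cdot U^{d(k-1)})$. □

**PROOF of Theorem 4.1** Once $L>2R$, part (i) follows from Lemma 2.1, because $\gamma_W(u)=1$ for $|u|>L$.

Write $\widehat f_W=T_1+T_2$, where $T_1$ contains the pairs with $|s-t|\le L$. We have $a(u)=V(1+o(1))$ uniformly on $|u|\le U$, so Lemma A.1 applies to both terms. For $T_1$ it is applied with the weight $1/\rho$ and with $L$ in place of $U$. This proves (iii) and shows that $\mathrm{var}\,T_1=o(U^d/V)$.

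Similarly, $\mathrm{var}\,\widehat F_W=O(L^d/V)$. Also $\mathrm E\widehat F_W=\int_{|u|\le L}e^{iu'\omega}C_W(du)$, which tends to $F_W$ uniformly on $\mathcal G_M$. This proves (iv).

For (ii), put $w_2(u)=w_\lambda(u)1\{|u|>L\}$. There are three partitions in $\mathrm{var}\,T_2$. The fourth order cumulant contributes $O(V^{-1})$. The pairing of $\xi$ with $\bar\xi$ contributes
$$\iint e^{i(v-v')'\omega}\,N_\lambda(v,v')\,C_W(dv)\overline{C_W}(dv'),$$
where
$$N_\lambda(v,v')=\int\frac{w_2(u+v-v')\,w_2(u)}{a(u+v-v')\,a(u)}\,\big|\{y:\ y,\ y+v',\ y+u,\ y+u+v\in D'\}\big|\,du .$$
The function $VU^{-d}N_\lambda$ is bounded. By continuity of translation in $L^2$, it tends to $\int w^2$ uniformly on compact sets. The measures $C_W$ are bounded and uniformly tight on $\mathcal G_M$. This pairing therefore contributes $U^dV^{-1}\{F_W(\omega)^2\int w^2+o(1)\}$.

The remaining pairing joins $\xi$ with $\xi$. Its reduced measure is also bounded and uniformly tight. The inner integral has the same form, with an additional factor $e^{-2iu'\omega}$. After multiplication by $VU^{-d}$ it equals
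$$\int w(x)^2e^{-2iUx'\omega}dx+o(1)$$
for bounded $v,v'$. By the Riemann–Lebesgue lemma this tends to zero uniformly on $|\omega|\ge\delta$. □

### A.2 Innovations and the proof of Theorem 2.1

Represent $Z(s)$ by $z_s=\sqrt f\,e_s\in\mathbb H$, so that $\langle z_s,z_t\rangle=c(s-t)$. Let $\Pi_A$ be the projection onto the closed span of $\{z_s:s\in\mathcal S\cap A\}$, and put $\Pi=\Pi_{\mathbb R^d}$. Then
$$\Pi(\mathcal S)\,e_x=e_x\,\Pi(\mathcal S-x). \tag{A.1}$$

Each $z_s$ lies at a positive distance from the closed span of the others. Indeed, let $\varphi\in C_c^\infty$ equal one at $s$ and vanish at the other points of $\mathcal S$. By Assumption 2.1(ii), $v=\overline{\widehat\varphi}/\sqrt f$ belongs to $\mathbb H$, and $\langle z_t,v\rangle=\varphi(t)$. In particular, $\Sigma$ is nonsingular.

We orthogonalize sequentially, as in Vecchia (1988), using a random order, as in Kieffer (1975). Attach independent uniform marks to the points. For $s\in\mathcal S\cap A$, subtract from $z_s$ its projection onto the closed span of the vectors $z_t$ with $t\in\mathcal S\cap A$ and a smaller mark. Call the normalised residual $\nu_s^A$, and put $\nu_s=\nu_s^{\mathbb R^d}$.

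The vectors $\nu_s^D$ form an orthonormal basis for the range of $\Pi_D$. The vectors $\nu_s$ are orthonormal and lie in the range of $\Pi$.

Nested projections converge, and the limiting residual is nonzero. Hence $\|\nu_0^A-\nu_0\|\to0$ almost surely as $r\to\infty$, uniformly over sets $A$ which contain the ball of radius $r$. Mecke's formula and bounded convergence give
$$\Delta_\lambda:=V^{-1}\mathrm E\sum_{s\in\mathcal S\cap D}\|\nu_s^D-\nu_s\|=\frac\rho V\int_D\mathrm E^0\|\nu_0^{D-x}-\nu_0\|\,dx\to0. \tag{A.2}$$

Define
$$q=\rho\,\mathrm E^0|\nu_0|^2,\qquad q_\lambda=V^{-1}\mathrm E\sum_{s\in\mathcal S\cap D}|\nu_s^D|^2=f\cdot V^{-1}\mathrm E[\mathbf e^*\Sigma^{-1}\mathbf e].$$
Since $\|\nu_0\|=1$, and by (A.2),
$$(2\pi)^{-d}\int q=\rho,\qquad (2\pi)^{-d}\int|q_\lambda-q|\le2\Delta_\lambda\to0. \tag{A.3}$$

**Lemma A.2.** *We have $q\le1$ almost everywhere, and $\mathrm E\langle\Pi a,b\rangle=\langle qa,b\rangle$ for all $a,b\in\mathbb H$.*

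**PROOF** Let $a\in\mathbb H$ be bounded. Bessel's inequality, Mecke's formula and Plancherel's theorem give
$$\mathrm E\|\Pi a\|^2\ge\mathrm E\sum_s|\langle\nu_s,a\rangle|^2=\rho\,\mathrm E^0\!\int|\langle e_x\nu_0,a\rangle|^2dx=\langle qa,a\rangle .$$
In particular $q\le1$. Conversely, Plancherel's theorem and stationarity give
$$\langle q_\lambda a,a\rangle=V^{-1}\int\mathrm E\|\Pi_De_xa\|^2dx\ge V^{-1}\int_D\mathrm E\|\Pi_{D-x}a\|^2dx .$$
The right side tends to $\mathrm E\|\Pi a\|^2$. By (A.3), the left side tends to $\langle qa,a\rangle$. Density and polarization complete the proof. □

**PROOF of Theorem 2.1** We show that $q=f/F$ almost everywhere. Parts (ii) and (iii) then follow from (A.3).

For a normalised $W$, the Cauchy–Schwarz inequality gives
$$\Big|\sum_{s\in\mathcal S\cap D}W_s\Big|^2\le(\mathbf e^*\Sigma^{-1}\mathbf e)\cdot V\,\mathrm{var}\{J_W(\omega)\mid\mathcal S\}.$$
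The sum on the left has mean $V$. Taking square roots and applying the Cauchy–Schwarz inequality to the expectation, we obtain $f\le q_\lambda\,\mathrm{var}\,J_W$. Hence $\liminf q_\lambda\ge f/F$ at every $\omega$. Since $q_\lambda\to q$ almost everywhere along a subsequence, $q\ge f/F>0$ almost everywhere.

For the reverse inequality, let $\widehat Z(x)$ be the kriging predictor of $Z(x)$ from all of $\mathcal S$. By Lemma A.2,
$$\mathrm E[\widehat Z(x)\widehat Z(0)]=\mathrm E[\widehat Z(x)Z(0)]=\mathrm E\langle\Pi z_x,z_0\rangle=(2\pi)^{-d}\int qf\,e_x .$$
Thus $qf$ is both the spectral density of $\widehat Z$ and its cross-spectral density with $Z$.

Let $\widehat Z_n(x)=\sum_sk_n(x,s)Z(s)$ be the predictor based on the points within distance $n$ of $x$. We replace it by zero if some coefficient exceeds $M_n$ in modulus, where $M_n$ is chosen so that this has probability at most $1/n$. Then $\mathrm E|\widehat Z_n(0)-\widehat Z(0)|^2\to0$.

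For fixed $\omega$,
$$W_s=\int k_n(x,s)e^{i(x-s)'\omega}dx$$
is a local weight of range $2n$. Put $G_n(\omega)=\rho\mathrm EW$. Mecke's formula gives
$$\int\mathrm E[\widehat Z_n(x)Z(0)]e^{ix'\omega}dx=\mathrm E\sum_sW_sc(s)e^{is'\omega}=G_n(\omega)f(\omega).$$
It also gives
$$S_n(\omega):=\int\mathrm E[\widehat Z_n(x)\widehat Z_n(0)]e^{ix'\omega}dx=\mathrm E\sum_tk_n(0,t)\sum_sW_sc(s-t)e^{is'\omega}=F_W(\omega).$$
In the last step we moved $t$ to the origin and used $\int k_n(-t,0)e^{it'\omega}dt=\overline{W_0}$.

These fields are measurable and jointly stationary, and hence mean square continuous. The total variation of a cross-spectral measure is bounded by the product of the standard deviations. Therefore $S_n\to qf$ and $G_nf\to qf$ in $L^1$. Along a subsequence, for almost every $\omega$,
$$F(\omega)\le S_n(\omega)/|G_n(\omega)|^2\to f(\omega)/q(\omega).$$
This proves that $q=f/F$ almost everywhere.

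It remains to prove (i). Since $q\le1$, we have $F_W\ge f$ almost everywhere for each normalised $W$. By continuity this holds everywhere, so $F\ge f$.

For the strict inequality, let $Y=\sum_{s\in\mathcal S}c(s)e^{is'\omega}$. Its variance is $\rho\int c^2>0$. Bounded local functions are dense in $L^2$, so there is a local weight $H$ with $\mathrm EH=0$ and $\Re\,\mathrm E[\bar HY]<0$. The expression (2.1) is a Hermitian form in $W$. For the normalised weight $W=\rho^{-1}(1+\theta H)$ it equals
$$f(\omega)+c(0)/\rho+2\theta\rho^{-1}\Re\,\mathrm E[\bar HY]+O(\theta^2).$$
Taking $\theta>0$ small completes the proof. □

### A.3 Proof of Theorem 4.2

Put $h_\pm=g_\pm/f$ and $h=e_uh_++e_{-u}h_-$. These functions are bounded, uniformly in $u$. The matrix of the perturbation has entries $\langle hz_s,z_t\rangle$, so
$$2\,\mathcal I(fh)=\|\Pi_Dh\Pi_D\|_{HS}^2=\sum_{s\in\mathcal S\cap D}\|\Pi_Dh\nu_s^D\|^2\le\sum_{s\in\mathcal S\cap D}\|\Pi h\nu_s^D\|^2 .$$
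By (A.2) and Mecke's formula,
$$2V^{-1}\mathrm E\,\mathcal I(fh)\le\rho\,\mathrm E^0\|\Pi h\nu_0\|^2+2\sup|h|^2\,\Delta_\lambda .$$
The first term on the right does not involve $\lambda$. It remains to find its limit as $|u|\to\infty$.

The point added at the origin changes $\Pi$ by the projection onto a single unit vector $v$, which does not depend on $u$. By the Riemann–Lebesgue lemma, $\langle h\nu_0,v\rangle\to0$. By bounded convergence, we may therefore take $\Pi$ to be the projection without the added point.

Put $a_\pm=h_\pm\nu_0$. We claim that
$$\mathrm E\|\Pi(e_ua_++e_{-u}a_-)\|^2\to\mathrm E\langle qa_+,a_+\rangle+\mathrm E\langle qa_-,a_-\rangle. \tag{A.4}$$
Both sides are continuous in the random vectors $a_\pm$ in mean square, uniformly in $u$. We may thus assume that $a_\pm$ take finitely many values.

Let $A$ be an event on which they equal fixed vectors $b_\pm$. By (A.1),
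$$\|\Pi e_{\pm u}b_\pm\|=\|\Pi(\mathcal S\mp u)b_\pm\| .$$
A marked Poisson process is mixing under translations. Together with Lemma A.2, this gives
$$\mathrm E\big[1_A\|\Pi e_{\pm u}b_\pm\|^2\big]\to\mathrm P(A)\langle qb_\pm,b_\pm\rangle .$$
The cross term $\langle\Pi e_ub_+,e_{-u}b_-\rangle$ has the same distribution as $\langle\Pi b_+,e_{-2u}b_-\rangle$. The latter is bounded and tends to zero almost surely, again by the Riemann–Lebesgue lemma. This proves (A.4).

Finally, by the definition of $q$ and the identity $q=f/F$,
$$\rho\,\mathrm E\langle qa_\pm,a_\pm\rangle=\|qh_\pm\|^2=\|g_\pm/F\|^2 .$$
This completes the proof. □

### A.4 Proof of Theorem 3.1(i)

We use Pinsker's prior, localized in the manner of Golubev and Nussbaum (1990). Write $F=F_0$ and $\Gamma=\|F\|_B^2$. By Theorem 2.1(i), $F$ is bounded above and below on $B$.

**The basis.** Let $K_1,\dots,K_n$ be the cubes of a grid of mesh $\ell$ which lie in $B\cap\{\omega_1>0\}$. Put
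$$b^2=(2\pi/\ell)^d,\qquad \sigma_i^{-2}=\ell^{-d}\int_{K_i}F^{-2},\qquad \Gamma'=2b^{-2}\sum_i\sigma_i^2 .$$
By Lebesgue differentiation, $\Gamma'\to\Gamma$ as $\ell\to0$. We fix a small $\ell$ and a small $\delta>0$.

Choose a smooth even function $0\le\chi\le1$, supported in the interiors of the cubes $\pm K_i$, with average at least $1-\delta$ on each cube. Let
$$t^{2\beta+d}=(1-\delta)\frac{2\beta Q}{d\kappa\Gamma'},\qquad U=tV^{1/(2\beta+d)} .$$
Take one vector $u$ from each pair $\pm u$ in $(2\pi/\ell)\mathbb Z^d$ with $\delta U\le|u|<U$. For each $i$ and each such $u$, consider the two functions equal to $b\cos u'\omega$ and $b\sin u'\omega$ on $K_i$. Extend them evenly to $-K_i$, and by zero elsewhere. The resulting functions $\psi_\alpha$ are orthonormal in $\mathbb H$, and there are $O(U^d)$ of them.

**The prior.** Let
$$f=f_0+g,\qquad g=\sum_\alpha\theta_\alpha\chi\psi_\alpha,\qquad \theta_\alpha=\tau_\alpha\zeta_\alpha,\qquad \tau_\alpha^2=\frac{2\sigma_i^2}V\big\{(U/|u|)^\beta-1\big\}.$$
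The $\zeta_\alpha$ are independent. Their common density is symmetric, continuously differentiable and compactly supported, with variance at most one and Fisher information at most $1+\delta$. A smoothly truncated and rescaled normal density has these properties.

Let $c_g$ be the inverse Fourier transform of $g$. Since $|\theta_\alpha|\le CV^{-1/2}$, throughout the support of the prior we have
$$\sup|g|+\|c_g\|_*\le CU^dV^{-1/2}=O(U^{d/2-\beta})\to0,\qquad \|g\|^2\le Cr_\lambda. \tag{A.5}$$
The perturbation is supported in $B$, where $f_0$ is bounded below. Hence $f\ge(1-o(1))f_0$, and $f$ is a valid spectral density.

We next check the Sobolev constraint. Write
$$\int|v|^{2\beta}c_g(v)^2dv=\sum_{\alpha,\alpha'}A_{\alpha\alpha'}\theta_\alpha\theta_{\alpha'} .$$
The inverse transform of $\chi\psi_\alpha$ has $L^2$ norm at most one. It is a bounded linear combination of fixed Schwartz functions translated to $\pm u$. Therefore
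$$A_{\alpha\alpha}\le(1+o(1))|u|^{2\beta},\qquad |A_{\alpha\alpha'}|\le CU^{2\beta}\big(1+\min_\pm|u\pm u'|\big)^{-d-1}.$$
The lattice has cell volume $b^2$. By Riemann summation, the prior mean of the quadratic form is at most
$$\Gamma't^{2\beta+d}\int_{|x|\le1}(|x|^\beta-|x|^{2\beta})\,dx+o(1)=\Gamma't^{2\beta+d}\frac{d\kappa}{2\beta}+o(1)=(1-\delta)Q+o(1).$$
Its variance is $O(V^{-2}U^{4\beta+d})=O(U^{-d})$. Together with (A.5), this shows that $f\in\mathcal F_\varepsilon(f_0)$ with prior probability tending to one.

Given an estimator $\tilde f$, let $\tilde g$ be the projection of $(\tilde f-f_0)1_B$ onto the ball $\{\|\cdot\|^2\le Cr_\lambda\}$ from (A.5). On the support of the prior, this does not increase the loss and makes it at most $4Cr_\lambda$. The maximum risk of $\tilde f$ over $\mathcal F_\varepsilon(f_0)$ is thus at least the Bayes risk of $\tilde g$, minus $o(r_\lambda)$.

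**The Bayes risk.** Bessel's inequality gives
$$\|\tilde g-g\|^2\ge\sum_\alpha\langle\tilde g-g,\psi_\alpha\rangle^2 .$$
The coefficient $\langle g,\psi_\alpha\rangle$ is affine in $\theta_\alpha$, with slope $\langle\chi\psi_\alpha,\psi_\alpha\rangle\ge1-\delta-o(1)$.

We use the van Trees inequality (Gill and Levit, 1995). In a regular one-parameter model, the Bayes quadratic risk for an affine function with slope $m$ is at least $m^2/(\bar I+I_p)$. Here $\bar I$ is the prior mean of the Fisher information, and $I_p$ is the Fisher information of a continuously differentiable, compactly supported prior density. We apply this given $\mathcal S$ and the other coordinates of $\theta$.

Since $f\ge(1-o(1))f_0$, the same inequality holds between the covariance matrices. The information for $\theta_\alpha$ is therefore at most $(1+o(1))\mathcal I(\chi\psi_\alpha)$, where $\mathcal I$ is evaluated at $f_0$.

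Let $\alpha,\alpha'$ be the cosine and sine indices for the same $(i,u)$. The corresponding matrices are Hermitian, so
$$\mathcal I(\chi\psi_\alpha)+\mathcal I(\chi\psi_{\alpha'})=\mathcal I\big(e_u\,b\chi1_{K_i}+e_{-u}\,b\chi1_{-K_i}\big).$$
By Theorem 4.2, the expectation of this sum is at most $V(\sigma_i^{-2}+o(1))$, uniformly over $|u|\ge\delta U$.

Apply Jensen's inequality to average over the locations and over the two members of each pair. Since $V/(2\sigma_i^2)$ bounds the averaged information up to a factor $1+o(1)$, the Bayes risk is at least
$$\frac{(1-\delta)^2-o(1)}{1+\delta}\sum_\alpha\Big(\frac V{2\sigma_i^2}+\frac1{\tau_\alpha^2}\Big)^{-1}=\frac{(1-\delta)^2-o(1)}{1+\delta}\sum_\alpha\frac{2\sigma_i^2}V\big(1-|u/U|^\beta\big).$$
The last sum is asymptotic to
$$r_\lambda\,\Gamma't^d\int_{\delta\le|x|\le1}(1-|x|^\beta)\,dx .$$
Now let $\delta\to0$ and then $\ell\to0$. We have
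$$\int_{|x|\le1}(1-|x|^\beta)\,dx=\kappa\,\frac{2\beta+d}{2\beta},$$
so the coefficient of $r_\lambda$ tends to $\mathcal P(\Gamma)$. □
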